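\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{Identification and optimal recovery of noisy max-linear networks\\ under hidden confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
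Recursive max-linear models describe how large values spread through a directed acyclic graph, but learning the graph is difficult if the equations are noisy or some nodes are hidden. We show that when every observed node has its own smooth noise, hidden confounders need be neither absent nor ignorable. Their number and dependence are arbitrary and they may act on all nodes, and the noise laws, edge functions and margins are unknown. If each node accounts for a positive share of its own extremes, then the trivariate copulas determine every edge of the graph. This tail condition is unnecessary if no node has exactly one parent. The reason is that a maximum leaves a kink where two parents tie, which confounding can neither create nor cancel. We give a rank-based polynomial-time algorithm and show that, for a large number $d$ of nodes and kinks of size at least $\kappa$, the minimax sample size for exact recovery is of order $\kappa^{-5}\log d$. For max-linear equations with log-normal noise, or with unknown analytic noise under a graphical condition, the observed law also determines all interventional and counterfactual distributions.

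\medskip\noindent
\emph{Keywords:} causal discovery; directed acyclic graph; extreme value theory; hidden confounder; minimax rate; recursive max-linear model
\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

Floods, contamination and financial losses spread from one site to others, and to limit the damage one must know along which links they travel. The recursive max-linear models (RMLMs) of \citet{gk} describe such propagation on a directed acyclic graph (DAG) by making each variable the largest of its own innovation and the weighted values of its parents. In applications some variables are unobserved and the equations do not hold exactly. We allow for both, and consider observed variables satisfying
\begin{equation}\label{eq:rmlm}
Y_i=\eps_i\Big(\bigvee_{k\in\pa(i)}c_{ik}Y_k\vee Z_i\vee W_i\Big),\qquad i\in V=\{1,\dots,d\}.
\end{equation}
Here $\pa(i)$ is the set of parents of $i$ in a DAG $\D$, the weights $c_{ik}$ are positive, the $Z_i$ are independent innovations, and the $\eps_i$ are independent noise factors that may be smaller or larger than one. The vector $W=(W_1,\dots,W_d)$ is the input from the hidden nodes, and its components may depend on each other in any way.

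Without noise or hidden nodes, an edge is identifiable precisely when it is the only max-weighted path between its endpoints \citep{gkl}, and the model can be estimated from its extremes \citep{kk}. \citet{bk} introduce propagating noise but require it to be one-sided. \citet{tbk} allow two-sided noise when the graph is a tree, and \citet{afy} study estimation of the weights under noise. \citet{tran} explains why standard methods of structure learning are ill-suited to noisy max-linear networks, and \citet{lcc} propose a two-stage procedure based on screening and tail asymmetry.

For models without noise, \citet{kdk} characterise when the observed part of an RMLM is again an RMLM, so that the hidden nodes can be ignored, and \citet{as} identify the weights on known graphs of a special form with hidden nodes. In heavy-tailed linear models \citet{gnecco} recover a causal order even under confounding. Tail asymmetries of this type are developed by \citet{bfw} and \citet{rb}, and \citet{buk} use causal and conditional tail coefficients for inference and graph recovery. The effects of confounders on extremes are also studied by \citet{pcd}, \citet{ls} and \citet{bt}.

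\subsection{Problem statement}

We ask whether the direct causal links among the observed nodes, and the effects of interventions, can be learned when the hidden nodes cannot be ignored. Ancestral relations do not answer this question, since they do not say whether protecting an intermediate node will protect those downstream. Ancestral graphs \citep{rs} encode conditional independences, of which there may be none if the hidden nodes act everywhere. Even linear non-Gaussian models with finitely many hidden nodes are in general identifiable only up to equivalence \citep{saleh,dai}.

We obtain three results, none of which assumes faithfulness or generic parameter values.
\begin{enumerate}
\item[(i)] The whole of $\D$ is determined by the trivariate copulas (Theorem~\ref{thm:graph}). This holds in a nonparametric class containing~\eqref{eq:rmlm}, in which the edges may be nonlinear and the hidden nodes need not act through a maximum.
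\item[(ii)] In~\eqref{eq:rmlm} with log-normal noise, the law of $Y$ determines the weights, the joint law of the confounded inputs, and every interventional and counterfactual distribution. Under a graphical condition the same holds for unknown analytic noise (Theorem~\ref{thm:scm}).
\item[(iii)] A rank-based polynomial-time algorithm recovers $\D$ from a sample whose size is logarithmic in $d$ and polynomial in the degree (Theorem~\ref{thm:upper}). For large $d$ its dependence on both $d$ and the signal strength is minimax optimal (Theorem~\ref{thm:lower}).
\end{enumerate}
To our knowledge no earlier result for extremes identifies a general DAG under both unknown two-sided noise and an unrestricted pattern of confounding.

Our treatment of ancestral relations adapts the idea of \citet{gnecco}. The principle that a kink in a mechanism can be distinguished from smooth confounding underlies the regression kink design of \citet{card}, in which a known rule places the kink at a known point. Here the network supplies its own kinks, on unknown curves, and we use them to find the graph. Searching for such a curve is related to the path detection problem of \citet{achz}.

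\subsection{Terminology}

We write $\an(i)$ for the ancestors of $i$, and put $\An(i)=\an(i)\cup\{i\}$ and $\An(S)=\bigcup_{i\in S}\An(i)$. A source is a node without parents, and a causal order lists parents before their children. We call $j\in\an(i)$ a \emph{last parent} of $i$ if no descendant of $j$ lies in $\an(i)$. Such a node is indeed a parent of $i$, every node other than a source has one, and the last parents are determined by the ancestral relations. The difficulty lies in finding the other parents.

The symbol $\Delta_x$ denotes the increment of a function when its argument $x$ is replaced by $x'$. For a function $q$ of two variables we write
\[
\square_hq(s,t)=q(s+h,t)+q(s,t+h)-q(s,t)-q(s+h,t+h),
\]
which is minus its mixed increment over a square of side $h$. An empty maximum equals $0$ in~\eqref{eq:rmlm} and $-\infty$ on the logarithmic scale.

\subsection{A motivating example}

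Suppose that $\D$ contains $3\to2\to1$, and that we wish to know whether it also contains $3\to1$. Without noise, an edge with $c_{13}\le c_{12}c_{23}$ leaves no trace in the data, although it matters under an intervention that lowers $Y_2$. With noise the edge is sometimes active, but $Y_1$ and $Y_3$ may be dependent given $Y_2$ whether or not it is present.

Take unit weights, put $X_i=\log Y_i$, and let $\phi_i$ be the density of $\log\eps_i$. Given $\log(Z_i\vee W_i)=v_i$ for all $i$, the density of $(X_2,X_3)$ on the event $\{X_1>y\}$ is
\[
\phi_3(x_3-v_3)\,\phi_2\{x_2-(x_3\vee v_2)\}\,\Psi(x_2\vee x_3\vee v_1),\qquad \Psi(m)=\P(m+\log\eps_1>y),
\]
where $x_3$ is deleted from the last factor if the edge is absent. In that case, for smooth noise, the mixed increment over a square of side $h$ is $O(h^2)$ uniformly in $v$. It remains so after averaging over any law for $v$. If the edge is present, then on the square $[m,m+h]^2$ the operator $\square_h$ maps the last factor to
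\[
\Psi\{(m+h)\vee v_1\}-\Psi(m\vee v_1).
\]
This is of order $h$ when $v_1<m$ and is never negative, so averaging cannot remove it.

\subsection{Noisy max-linear models and max-networks}\label{sec:model}

We call~\eqref{eq:rmlm} a \emph{noisy RMLM} if the following conditions hold. The positive variables $\eps_1,\dots,\eps_d$, $Z_1,\dots,Z_d$ and the non-negative vector $W$ are mutually independent. Each $\log\eps_i$ has median zero and a positive, twice continuously differentiable density $\phi_i$, with $\phi_i,\phi_i',\phi_i''$ bounded and $\phi_i'$ integrable. For some $\alpha>0$ we have $\E\eps_i^\alpha<\infty$, and, as $y\to\infty$, $y^\alpha\P(Z_i>y)$ has a positive finite limit and $y^\alpha\P(W_i>y)$ is bounded.

Such a model arises from a heavy-tailed RMLM on a larger DAG, as in \citet{kdk}, when noise acts at the observed nodes. After the hidden equations are substituted, $k\to i$ represents the paths from $k$ to $i$ with no observed interior node, and $W$ collects the hidden innovations. Hidden nodes without observed ancestors may be noisy as well.

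Most of our arguments use much less than~\eqref{eq:rmlm}.

\begin{definition}
A random vector $X\in\R^d$ is a \emph{max-network} on $\D$ if there is a random element $H$, with values in an arbitrary measurable space, such that the density of $X$ given $H=\omega$ is
\begin{equation}\label{eq:net}
\prod_{i\in V}p_i\{x_i\mid m_i(x),\omega\},\qquad m_i(x)=\bigvee_{k\in\pa(i)}f_{ik}(x_k),
\end{equation}
for jointly measurable probability densities $p_i(\cdot\mid m,\omega)$ that do not depend on $m$ if $i$ is a source. We write $S_i(y\mid m,\omega)=\int_y^\infty p_i(x\mid m,\omega)\dd x$.
\end{definition}

\noindent\textbf{Assumptions A.} There are constants $L\ge1$ and $\eta\in(0,1]$ such that:
\begin{enumerate}
\item[(A1)] each $f_{ik}$ is an increasing bijection of $\R$ with Lipschitz constant $L$;
\item[(A2)] $0<p_i\le L$, and
\begin{align*}
|\Delta_xp_i|&\le L|x'-x|, & |\Delta_mp_i|&\le L|m'-m|,\\
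|\Delta_x\Delta_mp_i|&\le L|x'-x||m'-m|, & \textstyle\int|\Delta_mp_i|\dd x&\le L|m'-m|;
\end{align*}
\item[(A3)] if $i$ is not a source, then for each $y$ the function $S_i(y\mid m,\omega)$ is non-decreasing in $m$ and tends to one as $m\to\infty$, uniformly in $\omega$;
\item[(A4)] $S_i(y\mid m,\omega)\ge\eta\,\P(X_i>y)$ for all $i,y,m,\omega$.
\end{enumerate}

Assumption (A2) says that each node retains some smooth randomness once its parents and the hidden nodes are fixed, and (A4) says that it generates a share $\eta$ of its extremes by itself. The functions $p_i$ and $f_{ik}$ and the law of $H$ are all unknown.

\begin{lemma}\label{lem:rmlm}
If $Y$ is a noisy RMLM, then $X=\log Y$ is a max-network satisfying Assumptions~A.
\end{lemma}

\begin{proof}
Take $H=W$, $f_{ik}(x)=x+\log c_{ik}$ and $p_i(x\mid m,w)=\E\,\phi_i[x-\{m\vee\log(Z_i\vee w_i)\}]$. The conditions on $\phi_i$ give (A1)--(A3). Now $Y_i$ is the maximum of finitely many terms $\xi(Z_k\vee W_k)$, where $\xi$ is a product of weights and distinct noise factors. Thus $\E\xi^\alpha<\infty$ and $\P(Y_i>y)\le C\min(1,y^{-\alpha})$. Given the parents and $W$, the probability that $Y_i>y$ is at least $\P(\eps_iZ_i>y)\ge\P(Z_i>y)/2\ge c\min(1,y^{-\alpha})$ for some $c>0$. This gives (A4).
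\end{proof}

\subsection{Organisation}

Section~\ref{sec:graph} identifies the DAG of a max-network, and Section~\ref{sec:scm} identifies the remaining components of a noisy RMLM. Section~\ref{sec:est} gives the statistical algorithm and its optimality. The longer proofs are in Appendices~\ref{app:id} and~\ref{app:est}.

\section{Identifying the DAG in networks with hidden nodes}\label{sec:graph}

Let $F_i$ and $g_i$ be the distribution function and density of $X_i$, and put $U_i=F_i(X_i)$. By (A2), $g_i$ is positive and has Lipschitz constant $L$. In this section we use only the law of $U$, so the variables may be observed after unknown strictly increasing transformations.

\subsection{Ancestral relations}

\begin{lemma}\label{lem:tail}
Under Assumptions~A, let $i\ne j$ and $t,\tau\in(0,1)$. If $j\notin\an(i)$, then $\P(U_j>1-\tau,\,U_i\le t)\ge\eta\tau t$. If $j\in\pa(i)$, then this probability is $o(\tau)$ as $\tau\to0$.
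\end{lemma}

\begin{proof}
In the first case, condition on $H$ and the non-descendants of $j$, which include $i$, and apply (A4) at $j$. In the second, condition on $H$ and $X_{\an(i)}$. Since $m_i(X)\ge f_{ij}\{F_j^{-1}(1-\tau)\}$ when $U_j>1-\tau$, the claim follows from (A1) and (A3).
\end{proof}

The ancestral relation is therefore the transitive closure of the set of pairs $(j,i)$ for which $\P(U_i\le1/2\mid U_j>1-\tau)\to0$.

\subsection{Ties between parents}

For distinct $i,j,k$, let $q_{ijk}$ be the continuous density on $(0,1)^2$ of the measure
\[
\P\{(U_j,U_k)\in\cdot\,,\ U_i>1/2\}.
\]

\begin{definition}\label{def:tie}
Let $j$ be a last parent of $i$, and let $k$ be another parent. Put $a_m=f_{ij}^{-1}(m)$ and $b_m=f_{ik}^{-1}(m)$, let $r$ be the maximum of $f_{il}(X_l)$ over the remaining parents $l$, and let $\psi(m,\omega)$ be the almost everywhere derivative of $S_i\{F_i^{-1}(1/2)\mid m,\omega\}$ in $m$. The \emph{tie measure} $\sigma_{ijk}$ is the image of
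\begin{equation}\label{eq:tie}
\frac{g_{jk}(a_m,b_m)}{g_j(a_m)g_k(b_m)}\;\E\big\{\psi(m,H)\one(r<m)\mid X_j=a_m,\,X_k=b_m\big\}\dd m
\end{equation}
under $m\mapsto(F_j(a_m),F_k(b_m))$. The density $g_{jk}$ of $(X_j,X_k)$ and the conditional expectation are those computed from~\eqref{eq:net}. For $k\in\an(i)\setminus\pa(i)$ we put $\sigma_{ijk}=0$.
\end{definition}

The tie measure lives on the increasing curve along which $j$ and $k$ make equal contributions to $m_i$. It records how often they tie for the maximum and how strongly $X_i$ then responds. The next result, proved in Appendix~\ref{app:id}, shows that it can be read from the observed law.

\begin{proposition}\label{prop:kink}
Assume (A1)--(A3), and that no node has more than $D\ge1$ children. Let $I\subset(0,1)$ be a compact interval, and enlarge $L$ if necessary so that $g_l\ge1/L$ on $F_l^{-1}(I)$ for all $l$. There is a constant $C$, depending only on $L$, such that the following hold for every square $B=(s,s+h]\times(t,t+h]\subset I^2$.
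\begin{enumerate}
\item[(i)] If $j$ is a last parent of $i$ and $k\in\an(i)\setminus\{j\}$, then
\begin{equation}\label{eq:kink}
|\square_hq_{ijk}(s,t)-\sigma_{ijk}(B)|\le CDh^2.
\end{equation}
The measure $\sigma_{ijk}$ on $(0,1)^2$ is non-negative, and is non-zero if and only if $k\in\pa(i)$.
\item[(ii)] If $i,j,k$ are distinct and $j,k$ have no common child in $\An(i)$, then $|\square_hq_{ijk}(s,t)|\le CD^2h^2$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:graph}
Within each of the following classes, two models whose copulas of dimension at most three agree have the same DAG:
\begin{enumerate}
\item[(i)] max-networks satisfying (A1)--(A4), which include all noisy RMLMs;
\item[(ii)] max-networks satisfying (A1)--(A3) in which no node has exactly one parent.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $(i,j,k)$ \emph{kinked} if $h^{-2}\square_hq_{ijk}$ is unbounded over the squares in $I^2$ for some compact interval $I\subset(0,1)$. An increasing curve meets $O(1/h)$ squares of a regular grid of mesh $h$. Thus, if $\sigma_{ijk}$ charges the interior of $I^2$, one such square has mass at least a constant times $h$. By Proposition~\ref{prop:kink}(i), for a last parent $j$ of $i$ and $k\in\an(i)\setminus\{j\}$, the triple is kinked if and only if $k\in\pa(i)$. It therefore suffices to identify the ancestral relations.

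In case (i) this is done by Lemma~\ref{lem:tail}. In case (ii), every parent of $i$ occurs in a kinked triple $(i,j,k)$, because $i$ has a last parent and at least one further parent. Conversely, by Proposition~\ref{prop:kink}(ii), a kinked triple has $j,k\in\an(i)$. The ancestral relation is thus the transitive closure of the pairs $(j,i)$ and $(k,i)$ taken from the kinked triples.
\end{proof}

\begin{remark}
Assumptions (A1)--(A3) alone do not suffice. A bivariate normal law with correlation in $(0,1)$ satisfies them on $1\to2$, on $2\to1$, and on the empty graph with a hidden common factor.
\end{remark}

\section{Edge weights and interventions}\label{sec:scm}

We return to~\eqref{eq:rmlm}, with $Y$ observed on its original scale. The split of a source variable into noise and input is irrelevant to interventions, so we put $\tilde W_i=Y_i$ if $i$ is a source, and $\tilde W_i=Z_i\vee W_i$ otherwise. We call $i$ a \emph{chain node} if it is not a source and no node in $\An(i)$ has more than one parent.

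\begin{theorem}\label{thm:scm}
Consider the noisy RMLMs in which every $\phi_i$ extends to a bounded analytic function on a strip around the real axis, and $\phi_i$ is a normal density whenever $i$ is a chain node. Within this class, the law of $Y$ determines $\D$, all the weights $c_{ik}$, the law of $\eps_i$ at every node other than a source, and the joint law of $\tilde W$.

Consequently it determines the joint law of $Y$ and of the solutions of~\eqref{eq:rmlm} under any finite collection of interventions that set observed variables to constants.
\end{theorem}

The proof is in Appendix~\ref{app:id}. For log-normal noise with unknown variances the theorem applies to every DAG. If no node has a source as its only parent, then there are no chain nodes and no parametric assumption is needed. In neither case is the dependence structure of $W$ restricted.

Noise is therefore an aid to identification. As the motivating example shows, the conclusion is false for RMLMs without noise, even when all nodes are observed.

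\section{Estimation}\label{sec:est}

\subsection{A statistical algorithm to estimate the DAG}

Suppose that we have $n$ independent copies of $X$, with $d\ge3$. Fix $\delta,\tau\in(0,1/4]$ and $\kappa\in(0,1]$, and put $I=[\delta/2,1-\delta/2]$. Let $\mathcal P=\mathcal P(d,D,L,\eta,\delta,\tau,\kappa)$ be the class of max-networks satisfying Assumptions~A and the following quantitative conditions.

\medskip\noindent\textbf{Assumptions B.}
\begin{enumerate}
\item[(B1)] No node has more than $D\ge1$ children, and $g_i\ge1/L$ on $F_i^{-1}(I)$ for all $i$.
\item[(B2)] If $j$ is a last parent of $i$, then $\P(U_j>1-2\tau,\,U_i\le3/4)\le\eta\tau/32$.
\item[(B3)] If $k$ is a parent but not a last parent of $i$, then $\sigma_{ijk}([\delta,1-\delta]^2)\ge\kappa$ for some last parent $j$ of $i$.
\end{enumerate}
By Lemma~\ref{lem:tail} and Proposition~\ref{prop:kink}, every model satisfying Assumptions~A lies in such a class. The bound $D$ concerns only edges between observed nodes.

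Let $\hat U_i$ denote the rank of $X_i$ divided by $n$, and let $P_n$ denote sample proportions. Choose an integer $M$, and put $h=1/M$ and $I_\mu=((\mu-1)h,\mu h]$. For a triple $(i,j,k)$ define
\begin{align*}
\hat P_{\mu\nu}&=P_n(\hat U_j\in I_\mu,\ \hat U_k\in I_\nu,\ \hat U_i>1/2),\\
\hat C_{\mu\nu}&=\hat P_{\mu+1,\nu}+\hat P_{\mu,\nu+1}-\hat P_{\mu\nu}-\hat P_{\mu+1,\nu+1}.
\end{align*}
A \emph{staircase} is a set $\Gamma$ of integer pairs $(\mu,\nu)$, with $\mu h,\nu h\in[\delta-h,1-\delta+h]$, that is totally ordered in the componentwise order. Our statistic is
\[
\hat T_{ijk}=M^2\max_\Gamma\sum_{(\mu,\nu)\in\Gamma}\hat C_{\mu\nu}.
\]
The maximum is the largest sum of positive parts of the $\hat C_{\mu\nu}$ along a monotone lattice path, so dynamic programming finds it in $O(M^2)$ operations.

\begin{algo}[Estimation of the DAG]\label{alg}\leavevmode
\begin{enumerate}
\item Mark the pair $(j,i)$, $j\neq i$, if $P_n(\hat U_j>1-\tau,\,\hat U_i\le1/2)<\eta\tau/16$. Estimate the ancestral relation by the transitive closure of the marked pairs, and return the empty graph if this has a cycle.
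\item For each $i$, draw $j\to i$ for every estimated last parent $j$.
\item For every other estimated ancestor $k$ of $i$, draw $k\to i$ if $\hat T_{ijk}>\kappa/32$ for some estimated last parent $j$.
\end{enumerate}
\end{algo}

The algorithm uses $O\{dn\log n+d^3(n+M^2)\}$ operations. It involves at most three variables at a time and fits no model for the noise or the hidden nodes.

\begin{theorem}\label{thm:upper}
There are constants $C_1,C_2$, depending only on $L$ and $\delta$, such that if $\beta\in(0,1)$, $M\ge C_1D/\kappa$ and
\begin{equation}\label{eq:n}
n\ge C_2\Big[\frac{\log(d/\beta)}{\eta\tau}+\frac{M^3}{\kappa^2}\big\{\log(d/\beta)+M\log M\big\}\Big],
\end{equation}
then, for every model in $\mathcal P$, Algorithm~\ref{alg} returns $\D$ with probability at least $1-\beta$.
\end{theorem}

For $M=\lceil C_1D/\kappa\rceil$ the second term of~\eqref{eq:n} is of order
\[
D^3\kappa^{-5}\big\{\log(d/\beta)+(D/\kappa)\log(2D/\kappa)\big\}.
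\]

\subsection{Optimality}

A hidden variable cannot reproduce a kink of size $\kappa$, but it can imitate one outside a band of width about $\kappa$. This limits the performance of every procedure.

\begin{theorem}\label{thm:lower}
There are absolute constants $L,\eta,\delta,\tau$ and $c>0$ such that, for $D=2$, $d\ge48$, $\kappa\le c$ and $n\le c\,\kappa^{-5}\log d$, every estimator of $\D$ errs with probability at least $1/2$ on some model in $\mathcal P$. This remains true if the ancestral relations are known.
\end{theorem}

For these constants, the smallest sample size that permits recovery with probability $3/4$ throughout $\mathcal P$ is thus of exact order $\kappa^{-5}\log d$ whenever $\log d\ge\kappa^{-1}\log(1/\kappa)$. Both theorems are proved in Appendix~\ref{app:est}.

\begin{remark}\label{rem:med}
A noisy hidden node on a directed path between two observed nodes makes $f_{ik}$ depend on $H$, which~\eqref{eq:net} excludes. If such dependence is allowed, the proofs of the first bound in Lemma~\ref{lem:tail} and of~\eqref{eq:kink} for $k\notin\pa(i)$ are unchanged. Under (B1), (B2) and~\eqref{eq:n}, with probability at least $1-\beta$ the algorithm then still finds all last parents and draws no false edge. It may miss other edges, because the position of their ties is random.
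\end{remark}

\section{Conclusions}

In a noisy max-linear network the direct causal links can be separated from hidden confounding without instruments, proxies or a bound on the number of confounders. Extremes give the ancestral relations, and ties between parents give the remaining edges, at the minimax rate in high dimensions. Under the conditions of Theorem~\ref{thm:scm} the effects of all interventions on the observed nodes are also identified.

These conclusions require the maximum to describe the data at finite levels, and not merely in a limit. We have not obtained rates for the quantities in Theorem~\ref{thm:scm}, a data-driven choice of the tuning constants, or the exact minimax rate for small $d$. Complete recovery in the setting of Remark~\ref{rem:med} also remains open.

\appendix

\section{Proofs of Sections~\ref{sec:graph} and~\ref{sec:scm}}\label{app:id}

\begin{proof}[Proof of Proposition~\ref{prop:kink}]
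(i) For later use we prove~\eqref{eq:kink} with $\{U_i>1/2\}$ replaced by any event $\mathcal E$ such that
\begin{equation}\label{eq:event}
\P(\mathcal E\mid X_{\an(i)},H)=\Psi\{m_i(X),H\},
\end{equation}
where $\Psi(\cdot,\omega)$ has Lipschitz constant $L$. We define $q$ and $\sigma$ as before, with $\psi=\partial_m\Psi$; the measure $\sigma$ may then be signed. The event $\{U_i>1/2\}$ qualifies by the last bound in (A2).

Write $a=x_j$, $b=x_k$, and $z$ for the other coordinates in $\an(i)$. As $j$ has no child in $\an(i)$, the density of $X_{\an(i)}$ given $H=\omega$, divided by $g_j(a)g_k(b)$, is $\rho=KR$, where
\[
K=\frac{p_j\{a\mid m_j(b,z),\omega\}\,p_k\{b\mid m_k(z),\omega\}}{g_j(a)g_k(b)},\qquad
R=\prod_{l\in\an(i)\setminus\{j,k\}}p_l\{z_l\mid m_l(b,z),\omega\}.
\]
With $G=\Psi\{m_i(a,b,z),\omega\}$ and with $\E$ averaging over $\omega$,
\begin{equation}\label{eq:q}
q\{F_j(a),F_k(b)\}=\E\int\rho\,G\dd z.
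\end{equation}
Let $(a,a']\times(b,b']$ be the rectangle corresponding to $B$. Its sides are at most $Lh$. For functions on this rectangle we use the product rule
\begin{equation}\label{eq:prod}
\begin{split}
\Delta_a\Delta_b(\rho G)={}&\rho(a,b)\,\Delta_a\Delta_bG+\Delta_a\rho(\cdot,b)\,\Delta_bG(a',\cdot)\\
&+\Delta_b\rho(a,\cdot)\,\Delta_aG(\cdot,b')+G(a',b')\,\Delta_a\Delta_b\rho .
\end{split}
\end{equation}

By (A1), (A2) and the lower bound on $g_j,g_k$, each of the four factors of $K$ is bounded, has increments $O(h)$ and has mixed increment $O(h^2)$, uniformly in $z$ and $\omega$. By the product rule the same is true of $K$.

For each $b$ and $\omega$, the function $R$ is a probability density in $z$, and at most $D$ of its factors involve $b$. Change $b$ to $b'$ in one factor at a time, and integrate in reverse causal order. Each unchanged factor integrates to one, and the absolute difference in the changed factor integrates to at most $L^2(b'-b)$. Thus $\|\Delta_bR\|\le CDh$, where $\|\cdot\|$ is the norm of $L^1(\mathrm dz)$. As $R$ does not involve $a$,
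\begin{equation}\label{eq:norms}
\|\rho\|\le C,\qquad \|\Delta_a\rho\|+\|\Delta_b\rho\|\le CDh,\qquad \|\Delta_a\Delta_b\rho\|\le CDh^2,
\end{equation}
and these bounds also hold on subrectangles. The function $G$ lies in $[0,1]$ and has increments $O(h)$. Hence $q$ is continuous, and the last three terms of~\eqref{eq:prod} contribute $O(Dh^2)$ to the mixed increment of~\eqref{eq:q}. If $k\notin\pa(i)$, then $\Delta_a\Delta_bG=0$, which proves~\eqref{eq:kink} in this case.

If $k\in\pa(i)$, then $m_i=f_{ij}(a)\vee f_{ik}(b)\vee r(z)$. For any $m_0$ exceeding the values of $m_i$ on the rectangle,
\[
G=\Psi(m_0,\omega)-\int_{-\infty}^{m_0}\psi(m,\omega)\,\one\{f_{ij}(a)<m\}\,\one\{f_{ik}(b)<m\}\,\one\{r(z)<m\}\dd m .
\]
Therefore
\[
-\Delta_a\Delta_bG=\int_J\psi(m,\omega)\one\{r(z)<m\}\dd m,\qquad J=\{m:\ a<a_m\le a',\ b<b_m\le b'\}.
\]
The interval $J$ has length at most $L^2h$, and $|\psi|\le L$. By~\eqref{eq:norms}, replacing $\rho(a,b)$ by $\rho(a_m,b_m)$ under this integral costs $O(Dh^2)$. It follows that
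\[
\square_hq(s,t)=\int_J\E\int\rho(a_m,b_m,z,H)\,\psi(m,H)\one\{r(z)<m\}\dd z\dd m+O(Dh^2),
\]
and the first term is $\sigma(B)$.

For $\mathcal E=\{U_i>1/2\}$, (A3) gives $\psi\ge0$. Moreover $\Psi<1$, because $p_i>0$, whereas $\Psi\to1$ as $m\to\infty$. So for every $\omega$ the function $\psi(\cdot,\omega)$ is positive on a set of positive measure. Since $\rho>0$, and since $\{z:r(z)<m\}$ has positive measure for every $m$ by (A1), $\sigma_{ijk}\ne0$ when $k\in\pa(i)$.

(ii) Put $S=\An(\{i,j,k\})$. By acyclicity a common child of $j$ and $k$ cannot lie in $\An(\{j,k\})$, so there is none in $S$. Let $z$ now collect the coordinates in $S\setminus\{j,k\}$, define $K$ and $R$ correspondingly, and put $G=\one\{F_i(z_i)>1/2\}$. Then~\eqref{eq:q} holds and $G$ involves neither $a$ nor $b$. The bounds on $K$ remain valid, even if $p_k$ involves $a$. Each factor of $R$ involves at most one of $a$ and $b$, and changing the factors one at a time gives $\|\Delta_aR\|+\|\Delta_bR\|\le CDh$. Doing so in both variables expresses $\Delta_a\Delta_bR$ as a sum of at most $D^2$ products, each with two distinct differenced factors. Hence $\|\Delta_a\Delta_bR\|\le CD^2h^2$, and the product rule completes the proof.
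\end{proof}

\begin{lemma}\label{lem:unique}
The signed measure $\sigma$ associated with~\eqref{eq:event} is determined by $q$.
\end{lemma}

\begin{proof}
On a compact subset of $(0,1)^2$, two such measures differ by $O(h^2)$ on every square of side $h$. Subdivide a fixed dyadic square into squares of side $h$. Only $O(1/h)$ of them meet either supporting curve, so the two masses of the fixed square differ by $O(h)$. Let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scm}]
The DAG is determined by Theorem~\ref{thm:graph}. Put $X=\log Y$, $e_i=\log\eps_i$ and $\gamma_{ik}=\log c_{ik}$. We now take $H_i=\log(Z_i\vee W_i)$, so that
\[
X_i=\{m_i(X)\vee H_i\}+e_i,\qquad m_i(x)=\bigvee_{k\in\pa(i)}(x_k+\gamma_{ik}).
\]
This representation satisfies (A1)--(A3), so Proposition~\ref{prop:kink} and Lemma~\ref{lem:unique} apply.

\emph{Step 1: nodes with at least two parents.} Let $j$ be a last parent of $i$, let $k$ be another parent, and take $\mathcal E=\{X_i>y\}$. Then $\psi(m,\omega)=\phi_i(y-m)\one(\omega_i<m)$, and~\eqref{eq:tie} becomes $\phi_i(y-m)Q_m(\R^d)\dd m$, where
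\[
Q_m(\cdot)=\frac{g_{jk}(a_m,b_m)}{g_j(a_m)g_k(b_m)}\,\P(H\in\cdot\,,\ r\vee H_i<m\mid X_j=a_m,X_k=b_m).
\]
The finite measure $Q_m$ does not depend on $y$, and is non-zero whenever $\P(H_i<m)>0$, because $\rho>0$. On the scale of $X$ the tie measure lives on the line $a-b=\gamma_{ik}-\gamma_{ij}$, so this difference is determined. Its density in $a$,
\[
\phi_i(y-a-\gamma_{ij})\,Q_{a+\gamma_{ij}}(\R^d),
\]
is determined for almost every $a$, simultaneously for all rational $y$, and hence by continuity for all $y$. Normalising in $y$ gives the law of $\gamma_{ij}+e_i$. As $e_i$ has median zero, this determines $\gamma_{ij}$ and $\phi_i$, and thus every $\gamma_{ik}$.

\emph{Step 2: nodes with one parent that are not chain nodes.} Let $l$ be such a node and $l'$ its parent. Following unique parents upwards from $l$, we reach a node $i$ with at least two parents. Choose $j,k$ as in Step~1 and take $\mathcal E=\{X_i>y,\ X_l-X_{l'}\le t\}$. The variables on the path from $i$ to $l$ depend on $X_{\an(i)}$ only through $m_i(X)$. Hence~\eqref{eq:event} holds, with
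\[
\psi(m,\omega)=-\one(\omega_i<m)\int_y^\infty\phi_i'(x-m)N_t(x,\omega)\dd x,
\]
where $N_t(x,\omega)=\P(X_l-X_{l'}\le t\mid X_i=x,H=\omega)$ is continuous in $x$. Both $\phi_i$ and the parametrisation of the line by $m$ are known from Step~1. Thus, for almost every $m$ and all rational $y,t$, the quantity
\[
\int_y^\infty\phi_i'(x-m)\int N_t(x,\omega)\,Q_m(\mathrm d\omega)\dd x
\]
is determined, as is $Q_m(\R^d)$. Fix such an $m$ with $Q_m\ne0$. Differentiation in $y$ determines the inner integral on the set $\{x:\phi_i'(x-m)\ne0\}$, which is unbounded above because $\phi_i$ is a positive density. For fixed $\omega$, as $x\to\infty$ the inputs $\omega$ along the path become inactive with probability tending to one, so $N_t(x,\omega)\to\P(\gamma_{ll'}+e_l\le t)$. Dominated convergence now determines $\gamma_{ll'}$ and $\phi_l$.

\emph{Step 3: chain nodes.} If $j$ is the parent of a chain node $i$, then $X_i-X_j$ is the sum of $\gamma_{ij}\vee(H_i-X_j)$ and an independent centred normal variable, of variance $s_i^2$ say. The first summand equals its lower bound $\gamma_{ij}$ with positive probability, since $X_j\ge H_j+e_j$ and $e_j$ is unbounded above and independent of $H$. Hence
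\[
\log\E\,e^{-\lambda(X_i-X_j)}=s_i^2\lambda^2/2-\gamma_{ij}\lambda+O(1),\qquad\lambda\to\infty,
\]
which determines $s_i$ and $\gamma_{ij}$.

\emph{Step 4: the law of $\tilde W$.} Number the nodes in a causal order, put $\tilde H=\log\tilde W$, and consider two models with the same law for $X$. We prove the following statement by downward induction on $i=d,\dots,0$.
\begin{quote}
For every $w\in\R^{d-i}$ there is a $t$ such that the measures $\P(X_{\le i}\in\cdot\,,\ \tilde H_{>i}\le w)$ of the two models agree on $(-\infty,t)^i$.
\end{quote}
This is true for $i=d$. Assume it for $i$, and let $A\subset(-\infty,t)^{i-1}$ be a Borel set. In either model the measure $\P(X_{<i}\in A,\ X_i\in\cdot\,,\ \tilde H_{>i}\le w)$ has density
\[
x\mapsto\E\big(\one(X_{<i}\in A,\ \tilde H_{>i}\le w)\,\phi_i[x-\{m_i(X)\vee H_i\}]\big).
\]
This is real analytic, since $\phi_i$ is bounded and analytic on a strip. The two densities agree for $x<t$, and therefore everywhere.

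If $i$ is a source, integration over $x\le w_i$ gives the statement for $i-1$. Otherwise $\phi_i$ is the same in both models. Since $\E e^{\alpha e_i}<\infty$, its Fourier transform is the continuous boundary value of a non-zero analytic function on a strip, so it vanishes on no interval. We may therefore cancel the convolution, and find that the probabilities
\[
\P\{X_{<i}\in A,\ m_i(X)\vee H_i\le w_i,\ \tilde H_{>i}\le w\}
\]
agree for every $w_i$. Decreasing $t$ so that $m_i\le w_i$ on $(-\infty,t)^{i-1}$ gives the statement for $i-1$. The statement for $i=0$ says that $\tilde H$ has the same distribution function in both models.

Finally, $Y$ and all its versions under intervention are known functions of $\tilde W$ and of the noise factors at nodes other than sources. These factors are independent of each other and of $\tilde W$, so their joint law with $\tilde W$ is determined.
\end{proof}

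\section{Proofs of Section~\ref{sec:est}}\label{app:est}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Step 1: ancestral relations.} By Chernoff's bounds, Lemma~\ref{lem:tail}, (B2) and the first term of~\eqref{eq:n}, the following hold simultaneously with probability at least $1-\beta/2$:
\begin{align*}
&P_n(U_j>1-\tau/2)\le\tau,\qquad P_n(U_j>1-2\tau)\ge\tau+1/n &&\text{for all }j,\\
&P_n(U_i\le1/4)\le1/2\le P_n(U_i\le3/4)&&\text{for all }i,\\
&P_n(U_j>1-\tau/2,\ U_i\le1/4)>\eta\tau/16&&\text{if }j\notin\An(i),\\
&P_n(U_j>1-2\tau,\ U_i\le3/4)<\eta\tau/16&&\text{if $j$ is a last parent of $i$}.
\end{align*}
The first two lines imply that, within the sample, the event $\{\hat U_j>1-\tau,\,\hat U_i\le1/2\}$ contains the event in the third line and is contained in that in the fourth. All last parents are therefore marked, and only ancestors are marked. The last-parent edges generate the ancestral relation, so this relation and the last parents are estimated correctly.

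\emph{Step 2: a uniform deviation bound.} Let $\theta\in(0,1)$ be a small constant, to be chosen in terms of $L$. Below, $C$ and the constants in $O(\cdot)$ depend only on $L$. We take $C_1\ge8/\delta$, so that $h\le\delta/8$ and $1/\kappa\le M$.

Let $\mathcal U$ be the class of unions of at most $2M$ boxes in $(0,1]^3$, each a product of half-open intervals, and let $P$ be the law of $(U_j,U_k,U_i)$. Put $N=\lceil12M^3/(\theta\kappa)\rceil$. Each $A\in\mathcal U$ lies between two members $A^-\subset A^+$ of $\mathcal U$ whose vertices have coordinates that are multiples of $1/N$. As the margins are uniform, these can be chosen so that
\[
P(A^+\setminus A^-)\le12M/N\le\theta\kappa h^2.
\]
There are at most $(N+1)^{12M}$ such grid sets. Put $\lambda=12M\log(N+1)+\log(4d^3/\beta)$. By Bernstein's inequality, with probability at least $1-\beta/2$,
\[
|P_n(A)-P(A)|\le\{2P(A)\lambda/n\}^{1/2}+\lambda/n
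\]
for all triples and all grid sets. Condition~\eqref{eq:n} gives $\lambda/n\le\theta^2\kappa^2h^3$ if $C_2$ is large enough. Comparison with $A^\pm$ then yields
\begin{equation}\label{eq:unif}
|P_n(A)-P(A)|\le4\theta\kappa h^2\max\{1,P(A)/h\}^{1/2},\qquad A\in\mathcal U .
\end{equation}
We work on this event from now on.

\emph{Step 3: the effect of ranks.} Fix $i$, a last parent $j$ and $k\in\an(i)\setminus\{j\}$. Let $s_\mu$, $t_\nu$ and $u$ be the order statistics of $U_j$, $U_k$ and $U_i$ with ranks $\lfloor n\mu h\rfloor$, $\lfloor n\nu h\rfloor$ and $\lfloor n/2\rfloor$. Then
\[
\hat P_{\mu\nu}=P_n\big\{(s_{\mu-1},s_\mu]\times(t_{\nu-1},t_\nu]\times(u,1]\big\}.
\]
Applying~\eqref{eq:unif} to sets that restrict one coordinate only, we find for small $\theta$ that
\[
|s_\mu-\mu h|+|u-1/2|\le C\theta\kappa h^{3/2}\le h/4 .
\]
In particular the bins have width at most $2h$, and a second application gives
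\[
|s_\mu-s_{\mu-1}-h|\le C\theta\kappa h^2 .
\]
The same bounds hold for the $t_\nu$. All cells used by a staircase lie in $I^2$. On this square $(U_j,U_k)$ has density at most $L^4$, and on $I^3$ the density of $(U_j,U_k,U_i)$ is at most $L^6$.

A staircase $\Gamma$ has at most $2M$ elements. Thus $\sum_\Gamma\hat C_{\mu\nu}$ is a signed sum of four terms $P_n(A)$, with $A\in\mathcal U$ and $P(A)\le Ch$. By~\eqref{eq:unif}, replacing $P_n$ by $P$ changes this sum by $O(\theta\kappa h^2)$. In the contrast indexed by $(\mu,\nu)$ we next replace $s_{\mu\pm1}$ by $s_\mu\pm h$, $t_{\nu\pm1}$ by $t_\nu\pm h$, and $u$ by $1/2$. By the density bounds this changes the contrast by $O(\theta\kappa h^3)$. By Proposition~\ref{prop:kink}(i), the result is
\[
\int_{s_\mu-h}^{s_\mu}\int_{t_\nu-h}^{t_\nu}\square_hq_{ijk}(s,t)\dd t\dd s
=\int(h-|s-s_\mu|)_+(h-|t-t_\nu|)_+\,\sigma_{ijk}(\mathrm ds,\mathrm dt)+O(Dh^4).
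\]
Consequently, uniformly in $\Gamma$,
\begin{equation}\label{eq:stair}
M^2\sum_\Gamma\hat C_{\mu\nu}=\sum_\Gamma\int\Big(1-\frac{|s-s_\mu|}h\Big)_+\Big(1-\frac{|t-t_\nu|}h\Big)_+\sigma_{ijk}(\mathrm ds,\mathrm dt)+O(Dh+\theta\kappa).
\end{equation}
Choose $\theta$ small and $C_1$ large enough that the remainder is at most $\kappa/64$ in absolute value.

\emph{Step 4: the test.} If $k\notin\pa(i)$, then $\sigma_{ijk}=0$ and $\hat T_{ijk}\le\kappa/64$ for every last parent $j$. If $k$ is a parent but not a last parent, choose $j$ as in (B3). Round each point of the tie curve in $[\delta,1-\delta]^2$ to the nearest point $(\mu h,\nu h)$, rounding halves upwards. Since the curve is increasing, the resulting indices form a staircase. Each point of the curve is within $3h/4$ of its $(s_\mu,t_\nu)$ in both coordinates, so the sum on the right of~\eqref{eq:stair} is at least $\kappa/16$. Hence $\hat T_{ijk}\ge3\kappa/64>\kappa/32$.
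\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We construct two close models on three nodes that differ in the edge $3\to1$. The confounder in the smaller graph is a random walk, whose covariance function approximates the kinked function $\min(a,b)$.

\emph{Step 1: a family of kernels.} Let $\pi$ be the standard logistic density, and put $\zeta(m)=(m-2)_+$ and $\iota(m)=\min(m_+,1)$. For a function $v$ with $|v|\le1/2$, Lipschitz constant one and $\int\pi v=0$, define
\[
p(x\mid m;v)=e^{-\zeta(m)}\pi(x)\{1+v(x)\}+\{1-e^{-\zeta(m)}\}\,\pi\{x-2-\zeta(m)/2\}.
\]
These kernels satisfy (A2) with an absolute constant. Under $\pi(1+v)$ the odds of exceeding any level are at most three times those under $\pi$, whereas a shift by $2$ multiplies the odds by $e^2$. The second component is therefore stochastically larger than the first, and (A3) holds uniformly in $v$. Fix $h=1/M$ for an integer $M\ge1$, and put $\vartheta=h/64$.

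\emph{Step 2: the model with the edge.} Let $f$ be an increasing bijection with Lipschitz constant one, such that $f(b)=b$ for $b\le1$ and $f(b_0)=2$, where $b_0>2$ will be large. Under $P_1$ there is no hidden variable, and
\[
X_3\sim\pi,\qquad X_2\sim p(\cdot\mid X_3;0),\qquad X_1\sim p\{\cdot\mid m;\vartheta\iota(m)\tanh\},\quad m=X_2\vee f(X_3).
\]
The additional dependence on $m$ preserves (A2). It also preserves (A3), because $\int_y^\infty\pi\tanh>0$ for all $y$. If $X_2=a$ and $X_3=b\le b_0$, the conditional density of $X_1$ is
\begin{equation}\label{eq:P1}
p\{\cdot\mid a;\vartheta G(a,b)\tanh\},\qquad G(a,b)=\iota(a\vee b).
\end{equation}

\emph{Step 3: the model without the edge.} For $r=1,\dots,M$ put
\[
\ell_r(x)=\min[\{x-(r-1)h\}_+,\,h],\qquad \lambda_r=\int\pi\ell_r,\qquad \tilde\ell_r=\ell_r-\lambda_r,
\]
so that $\iota=\sum_r\ell_r$. Define $G_h(a,b)=\iota(a)+\iota(b)-h^{-1}\sum_r\ell_r(a)\ell_r(b)$. Then
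\[
G(a,b)-G_h(a,b)=\sum_r\big[h^{-1}\ell_r(a)\ell_r(b)-\min\{\ell_r(a),\ell_r(b)\}\big].
\]
This difference vanishes unless $a$ and $b$ lie in the same interval $((r-1)h,rh)$, and it is at most $h$ in absolute value. With $A=\sum_r(h-\lambda_r)\tilde\ell_r$ and $c_0=\sum_r(2h\lambda_r-\lambda_r^2)\in[0,2h]$, we have
\[
hG_h(a,b)=c_0+A(a)+A(b)-\sum_r\tilde\ell_r(a)\tilde\ell_r(b).
\]
Let $H$ consist of independent symmetric signs $\xi_1,\dots,\xi_M,B_1,\dots,B_4$, and put $\xi=\sum_r\xi_r\tilde\ell_r$ and
\[
v_2=\frac{B_1\xi+B_2A}4,\qquad v_3=\frac{B_3\xi+B_4A}4,\qquad T=-\frac{B_1B_3}4+\frac{B_2+B_4}{16}+\frac{c_0}{64}.
\]
The functions $\xi$ and $A$ are bounded by one and have Lipschitz constant one, and $|T|<1/2$. Thus $v_2$, $v_3$ and $T\tanh$ are admissible in Step~1. Under $P_0$, given $H$,
\[
X_3\sim\pi(1+v_3),\qquad X_2\sim p(\cdot\mid X_3;v_2),\qquad X_1\sim p(\cdot\mid X_2;T\tanh),
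\]
so the DAG is $3\to2\to1$. Averaging over the signs gives $\E v_2(a)=\E v_3(b)=\E\{v_2(a)v_3(b)\}=0$ and
\[
\E\big[T\{1+v_2(a)\}\{1+v_3(b)\}\big]=\vartheta G_h(a,b).
\]
For $b\ge1$ we have $\tilde\ell_r(b)=h-\lambda_r$, so that $\E[Tv_2(a)\{1+v_3(b)\}]=0$. The factor $e^{-\zeta(b)}$ multiplying $v_2$ therefore has no effect on the averages. It follows that $(X_2,X_3)$ has density $\pi(b)p(a\mid b;0)$, as under $P_1$, and that the conditional density of $X_1$ is
\begin{equation}\label{eq:P0}
p\{\cdot\mid a;\vartheta G_h(a,b)\tanh\}.
\end{equation}

\emph{Step 4: the divergence.} The Kullback--Leibler divergence of~\eqref{eq:P1} from~\eqref{eq:P0} is at most their $\chi^2$ divergence, which is at most $2\vartheta^2(G-G_h)^2$. As $\P\{G(X_2,X_3)\ne G_h(X_2,X_3)\}\le h$, the region $X_3\le b_0$ contributes at most $2\vartheta^2h^3$ to $\mathrm{KL}(P_1\|P_0)$.

Since $|\pi'|\le\pi$, we have $|\log\{p(x\mid m;v)/\pi(x)\}|\le2+\zeta(m)/2$. The region $X_3>b_0$ therefore contributes at most $\E\{(4+|X_2|+|X_3|)\one(X_3>b_0)\}$. This tends to zero as $b_0\to\infty$, because the law of $(X_2,X_3)$ does not depend on $b_0$. We choose $b_0$ so that $\mathrm{KL}(P_1\|P_0)\le h^5$.

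\emph{Step 5: membership of $\mathcal P$.} All bounds in this step are uniform in $h$ and $b_0$. Every conditional survival function is at least half the logistic one, and every conditional distribution function is at most $3/2$ times the logistic one. Moreover the conditional probability of exceeding $y$ is at most $Ce^{\zeta(m)/2-y}$. Applying this successively to nodes $3$, $2$ and $1$ gives $\P(X_i>y)\le Ce^{-y}$. Hence (A4) holds with an absolute $\eta$, the marginal quantiles at any fixed level lie in a fixed compact set, and they tend to infinity uniformly as the level tends to one.

At each node $m\le2$ with probability bounded away from zero, so each $g_i$ is at least a constant multiple of $\pi$. Choose $\delta$ so that $F_2([0,1])$ and $F_3([0,1])$ lie in $[\delta,1-\delta]$. Then (B1) holds with $D=2$ and an absolute $L$, and the uniform convergence in (A3) gives (B2) with an absolute $\tau$.

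Assumption (B3) is void for $P_0$. For $P_1$ and $0<m<1$, the density in~\eqref{eq:tie} for $(i,j,k)=(1,2,3)$ is
\[
\frac{\pi(m)}{g_2(m)}\;\vartheta\int_{F_1^{-1}(1/2)}^\infty\pi(x)\tanh(x)\dd x\ \ge\ c_1h
\]
for an absolute $c_1>0$. If $\kappa\le c_1$, the choice $M=\lfloor c_1/\kappa\rfloor$ gives (B3) and $h\le2\kappa/c_1$.

\emph{Step 6: many copies.} Take $N=\lfloor d/3\rfloor\ge16$ independent blocks of three nodes, and make any remaining nodes isolated and logistic. Let $Q_0$ use $P_0$ in every block. For $r=1,\dots,N$, let $Q_r$ use $P_1$ in block $r$ and $P_0$ elsewhere. These models lie in $\mathcal P$, have distinct DAGs with the same ancestral relations, and satisfy $\mathrm{KL}(Q_r^{\otimes n}\|Q_0^{\otimes n})\le nh^5$. By Fano's inequality, any estimator errs under one of $Q_1,\dots,Q_N$ with probability at least
\[
1-\frac{nh^5+\log2}{\log N}.
\]
This is at least $1/2$ if $nh^5\le(\log N)/4$, which holds when $n\le c\,\kappa^{-5}\log d$ for a sufficiently small absolute constant $c$.
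\end{proof}

\end{document}
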